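\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tz}{\tilde\zeta_A}

\begin{document}
\title{Fractal zeta functions, box dimensions and sharp bounds for Minkowski contents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\subset\R^N$ be bounded, with upper box dimension $D$ and tube zeta function $\tz$. Lapidus, Radunovi\'c and \v Zubrini\'c described the singularity of $\tz$ at $D$ under the assumptions that $\dim_BA$ exists and that $A$ is Minkowski nondegenerate. We show that these properties can be read off from the singularity. The box dimension exists whenever $\tz$ can be continued around $D$ through an angle greater than $\pi$, and this angle is optimal. If $D$ is a pole, we replace the inequalities $\M_*^D\le\res(\tz,D)\le\M^{*D}$ by stronger ones involving the height $p$ of the next singularity on the critical line. These give an explicit bound for $\M^{*D}/\M_*^D$, equal to $1+\pi^2D(N-D)/(2p^2)+O(p^{-4})$, which Cantor sets attain. On the real line, and for the maximum norm in every dimension, the new inequalities describe exactly the possible values of the two contents, the residue and $p$. For the Euclidean norm, the bound is optimal up to a factor depending only on $N$, and in the plane the coefficient of $p^{-2}$ is optimal for every $D$.
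\end{abstract}

\section{Introduction}

In this article, we determine how much a fractal zeta function near its abscissa of convergence says about the volumes of the tubular neighborhoods of a set.

The distance and tube zeta functions $\zeta_A$ and $\tz$ of a bounded set $A\subset\R^N$ were studied in \cite{LRZ1} as extensions of the zeta functions of fractal strings \cite{LvF}. By \cite[Theorem 2.5]{LRZ1}, the abscissa of convergence of $\zeta_A$ is $D=\overline{\dim}_BA$, and $D$ is a singularity if $\dim_BA$ exists, $D<N$ and $\M_*^D(A)>0$. If $A$ is Minkowski nondegenerate and $\tz$ is meromorphic near $D$, then $D$ is a simple pole and
\begin{equation}\label{old}
\M_*^D(A)\le\res(\tz,D)\le\M^{*D}(A);
\end{equation}
see \cite[Theorems 3.3 and 3.7]{LRZ1}.

Several refinements are known. The inequalities \eqref{old} are strict when the normalized tube function is a nonconstant periodic function of $\log t$, up to a power-saving error \cite{LRZ2}. In \cite[Section 5.4]{LRZ3} and \cite{LRZ4}, the Wiener--Pitt theorem is used to prove Minkowski measurability when the simple pole $D$ is the only singularity on the critical line, and to bound $\M^{*D}$ from above when there are other poles. These works also treat multiple poles under growth conditions. The best constants in the finite form of the Wiener--Ikehara theorem are due to Graham and Vaaler \cite[Theorem 10]{GV}; see \cite{DV} for related sharp results. Suppose that $D\in(0,N)$ is a simple pole and that the next singularity on the critical line is $D+ip$. Their theorem, applied to the monotone function $|A_t|/t^N$, already yields nondegeneracy, with $\M^{*D}/\M_*^D\le e^{2\pi D/p}$.

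We prove that
\begin{equation}\label{Q}
\frac{\M^{*D}(A)}{\M_*^D(A)}\le Q(p):=\frac{S(\pi N/p)}{S(\pi D/p)^{D/N}\,S(\pi(N-D)/p)^{1-D/N}},\qquad S(v):=\frac{\sinh v}{v}.
\end{equation}
Since
\begin{equation}\label{Qas}
Q(p)=1+\frac{\pi^2D(N-D)}{2p^2}+O(p^{-4})\qquad(p\to\infty),
\end{equation}
this improves the order of the oscillation from $p^{-1}$ to $p^{-2}$. For the ternary Cantor set, the Graham--Vaaler bound above is $2$, whereas \eqref{Q} gives the true ratio, approximately $1.035$. We deduce \eqref{Q} from a strengthening of \eqref{old} which, on the real line, is both necessary and sufficient.

\subsection{Contents}
In Section \ref{s2}, we recall Kneser's concavity property and prove that a sufficiently isolated singularity at $D$ forces $\dim_BA$ to exist (Theorem \ref{dim}). The proof adapts the classical argument behind Ostrowski's overconvergence theorem.

The main result is Theorem \ref{main} in Section \ref{s3}. It applies to poles of any order and needs no growth condition. Its proof combines Kneser's property with the method of periodization and counting of sign changes used by H\"ormander \cite{H} for Bohr's inequality.

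In Section \ref{s4}, we construct compact sets with prescribed tube asymptotics and prove the converse of the main result (Theorem \ref{opt}). Section \ref{s5} deals with the Euclidean plane (Theorem \ref{plane}) and ends with the questions that remain open.

\subsection{Notation}
The set $A\subset\R^N$ is nonempty and bounded, $A_t$ is its open $t$-neighborhood, and $|A_t|$ is the Lebesgue measure of $A_t$. Distances may be measured in any norm unless one is specified. We write $B_t$ for the ball of radius $t$ about $0$, and $\omega_N$ for the volume of the Euclidean unit ball. The Minkowski contents $\M_*^r(A)$ and $\M^{*r}(A)$ are the lower and upper limits of $t^{r-N}|A_t|$ as $t\to0^+$. We put $D:=\overline{\dim}_BA$ and, for $\re s>D$,
\[
\zeta_A(s):=\int_{A_1}d(\xi,A)^{s-N}d\xi,\qquad \tz(s):=\int_0^1t^{s-N-1}|A_t|\,dt .
\]
Replacing the radius $1$ by another one adds entire functions. Since $\zeta_A(s)=|A_1|+(N-s)\tz(s)$ (see \cite[Theorem 3.1]{LRZ1}), all our results apply to $\zeta_A$ when $D<N$, with the leading coefficient at $D$ divided by $N-D$.

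We use the variable $x=\log(1/t)$ and write
\[
G(x):=t^{D-N}|A_t|,\qquad F(z):=\tz(D+z)=\int_0^\infty G(x)e^{-zx}dx .
\]
By the definition of the box dimensions,
\begin{equation}\label{lims}
\limsup_{x\to\infty}\frac{\log G(x)}x=0,\qquad\liminf_{x\to\infty}\frac{\log G(x)}x=\underline{\dim}_BA-D .
\end{equation}

\section{The singularity at the upper box dimension}\label{s2}

In this section, we record a differential inequality satisfied by every tube function, and then study the existence of the box dimension.

\subsection{Concavity of tube functions}
Let
\[
Lf:=D(N-D)f+(N-2D)f'-f'',
\]
with derivatives taken in the sense of distributions. A computation shows that
\begin{equation}\label{conc}
f(x)=e^{(N-D)x}\Phi(e^{-Nx})\quad\Longrightarrow\quad Lf(x)=-N^2e^{-(N+D)x}\Phi''(e^{-Nx}).
\end{equation}
Thus a continuous $f$ satisfies $Lf\ge0$ on an interval exactly when $\Phi$ is concave on the corresponding interval. In that case, the sets $\{f>0\}$ and $\{f\ge0\}$ are subintervals, possibly empty.

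The next lemma is a form of Kneser's theorem \cite{K}, which was applied to Minkowski contents in \cite{RW}. We include a proof that covers all norms.

\begin{lemma}\label{kneser}
We have $LG\ge0$. The function $\log G$ is Lipschitz, and $-D\le(\log G)'\le N-D$ almost everywhere.
\end{lemma}

\begin{proof}
Write $|A_t|=\Phi(t^N)$. If $A=\{a_1,\dots,a_k\}$, assign each point of $\R^N$ to its nearest point of $A$, taking the smallest index in case of a tie. By the triangle inequality, the set $C_j$ assigned to $a_j$ is star-shaped about $a_j$. If $\rho_j$ is its radial function, then
\[
|A_t|=\sum_j|C_j\cap(a_j+B_t)|=\frac1N\sum_j\int_{S^{N-1}}\min\{t^N\|\theta\|^{-N},\rho_j(\theta)^N\}\,d\theta .
\]
Hence $\Phi$ is concave. The general case follows by taking increasing finite subsets whose union is dense in $A$. As $\Phi$ is positive and concave on $(0,\infty)$, we have $0\le u\Phi'(u)\le\Phi(u)$, which gives the last assertion.
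\end{proof}

\subsection{Existence of the box dimension}
Part (a) of the following theorem is an immediate application of Landau's theorem. The new assertions are (b) and (c).

\begin{theorem}\label{dim}
Let $A$ be any bounded subset of $\R^N$.

$(a)$ The point $D$ is a singularity of $\tz$.

$(b)$ Suppose that $\tz$ continues holomorphically to a sector
\[
\{D+re^{i\vartheta}:0<r<\rho,\ 0<\vartheta<\pi+\gamma\},\qquad\rho>0,\quad 0<\gamma<\pi/2 .
\]
Then $\dim_BA$ exists. This applies whenever $D$ is a pole, an isolated essential singularity or an isolated branch point.

$(c)$ Part $(b)$ fails for $\gamma=0$. For every $D\in(0,N)$, there is a compact set $A$ in Euclidean $\R^N$ with $\underline{\dim}_BA<\overline{\dim}_BA=D$ such that, for some $\eta>0$, $\tz$ is holomorphic in $\{\re s>D-\eta\}\setminus(-\infty,D]$.
\end{theorem}

\begin{proof}
$(a)$ By \eqref{lims} and Lemma \ref{kneser},
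\begin{equation}\label{div}
\int_0^\infty G(x)e^{rx}dx=\infty\quad\text{for every }r>0 .
\end{equation}
The Laplace transform of a positive function is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{W}.

$(b)$ Decreasing $\rho$ and $\gamma$, we may assume that $F$ is holomorphic on a domain $\Omega$ containing $\{\re z>0\}$ and $\Sigma:=\{re^{i\vartheta}:0<r\le\rho,\ 0\le\vartheta\le\pi+\gamma\}$. Suppose that $\underline{\dim}_BA<D$. Then $G(x_n)\le e^{-2\e x_n}$ for some $\e>0$ and some sequence $x_n\to\infty$. Define
\[
F_n(z):=e^{zx_n}\Big(F(z)-\int_0^{x_n}G(x)e^{-zx}dx\Big),\qquad u_n:=\frac{\log|F_n|}{x_n}.
\]
The functions $u_n$ are subharmonic on $\Omega$, and $F_n(z)=\int_0^\infty G(x_n+y)e^{-zy}dy$ for $\re z>0$.

For each $\eta>0$, we have $G(x)\le C_\eta e^{\eta x}$ on $[0,\infty)$. Use the second expression for $F_n$ where $\re z\ge2\eta$, and the first one elsewhere. This gives $|F_n|\le C_{K,\eta}e^{2\eta x_n}$ on every compact $K\subset\Omega$. Hence
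\begin{equation}\label{un}
\limsup_{n\to\infty}\max_Ku_n\le0 .
\end{equation}
By Lemma \ref{kneser}, $G(x_n+y)\le e^{-\e x_n}$ for $0\le y\le\e x_n/N$. For $\re z\ge\sigma>\eta$, it follows that
\[
|F_n(z)|\le\sigma^{-1}e^{-\e x_n}+C_\eta e^{\eta x_n}\int_{\e x_n/N}^\infty e^{(\eta-\sigma)y}dy .
\]
Taking $\eta$ small, we see that \eqref{un} is strict when $K$ is a closed disk in $\{\re z>0\}$. By the two-constants theorem, it is strict for every compact $K\subset\Omega$. In particular, there is $\e'>0$ such that $u_n\le-\e'$ on $\Sigma\cap\{|z|=\rho\}$ for large $n$.

Let $\kappa:=\pi/(\pi+\gamma)<1$ and $0<r<\rho$. On $\Sigma\cap\{|z|\ge r/2\}$, consider the harmonic function
\[
H(z):=\e'\rho^{-\kappa}\big(|z|^\kappa-(r/2)^{2\kappa}|z|^{-\kappa}\big)\sin(\kappa\arg z).
\]
It is at most $\e'$ on the outer arc and vanishes on the rest of the boundary. The maximum principle for $u_n+H$, together with \eqref{un}, gives
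\[
\limsup_{n\to\infty}u_n(-r)\le-H(-r)=-c_0r^\kappa,
\]
where $c_0>0$ does not depend on $r$. Choose $r$ so small that $c_0r^\kappa>r$. Then
\[
\Big|F(-r)-\int_0^{x_n}G(x)e^{rx}dx\Big|=e^{rx_n}|F_n(-r)|\longrightarrow0,
\]
contrary to \eqref{div}.

$(c)$ This is proved in Example \ref{slit} below.
\end{proof}

\section{Residues and sharp bounds for Minkowski contents}\label{s3}

In this section, we assume only that $\tz$ is meromorphic near $D$. By Theorem \ref{dim}$(a)$, $D$ is then a pole of some order $m\ge1$.

\subsection{Statement of the main result}
Put
\[
R:=\lim_{s\to D}\frac{(s-D)^m\tz(s)}{(m-1)!},\qquad a:=\liminf_{x\to\infty}\frac{G(x)}{x^{m-1}},\qquad b:=\limsup_{x\to\infty}\frac{G(x)}{x^{m-1}} .
\]
We have $R>0$, because $\tz>0$ on $(D,\infty)$. For $m=1$, these numbers are $\res(\tz,D)$, $\M_*^D(A)$ and $\M^{*D}(A)$.

\begin{defn}
The \emph{gap} $p=p(A)\in(0,\infty]$ is the infimum of those $\tau>0$ for which $D+i\tau$ is neither a regular point of $\tz$ nor a pole of order less than $m$.
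\end{defn}

For $0<D<N$, let
\[
c(x):=\frac{(N-D)e^{-Dx}+De^{(N-D)x}}N .
\]
This strictly convex function satisfies $Lc=0$ and has minimum $c(0)=1$. Given $0<a\le b$, let $I=[x_-,x_+]$ be the interval on which $ac\le b$, let $\ell$ be its length, and set
\[
E_-(a,b):=\int_I(ac(x)-a)\,dx,\qquad E_+(a,b):=\int_I(b-ac(x))\,dx .
\]
These functions are continuous, positive when $a<b$, and satisfy $E_-+E_+=(b-a)\ell$.

\begin{theorem}\label{main}
Let $A$ be a bounded subset of $\R^N$ such that $\tz$ is meromorphic near $D=\overline{\dim}_BA$.

$(a)$ We have $0<a\le R\le b<\infty$, so that $|A_t|\asymp t^{N-D}(\log t^{-1})^{m-1}$ as $t\to0^+$. If $p=\infty$ or $D\in\{0,N\}$, then $a=R=b$.

$(b)$ If $p<\infty$ and $0<D<N$, then
\begin{equation}\label{new}
a+\frac p{2\pi}E_-(a,b)\ \le\ R\ \le\ b-\frac p{2\pi}E_+(a,b).
\end{equation}

$(c)$ Under the hypotheses of $(b)$, we have $\ell\le2\pi/p$. Equivalently, $b/a\le Q(p)$, with $Q$ as in \eqref{Q}.
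\end{theorem}

\subsection{Limits of the normalized tube function}

\begin{lemma}\label{limit}
We have $0<a\le b<\infty$. There are Lipschitz functions $g_0,g_1:\R\to[a,b]$ with $g_0(0)=a$ and $g_1(0)=b$, each of which satisfies $Lg\ge0$, $-Dg\le g'\le(N-D)g$, and
\begin{equation}\label{gap}
\int_\R(g-R)f\,dx=0
\end{equation}
for all $f\in L^1(\R)$ whose Fourier transform has compact support in $(-p,p)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a Schwartz function with $\hat\varphi\in C_c^\infty(-p,p)$. Add up the principal parts of $F$ at $0$ and at its poles in $i\operatorname{supp}\hat\varphi$. The sum is the Laplace transform of an exponential polynomial $q$. By the definition of $p$, $q(y)=Ry^{m-1}+o(y^{m-1})$ as $y\to\infty$. Let $F_0$ be $F$ minus this sum. For $\sigma>0$,
\[
\int_0^\infty(G-q)(y)e^{-\sigma y}\varphi(x-y)\,dy=\frac1{2\pi}\int_\R F_0(\sigma+i\tau)\hat\varphi(\tau)e^{i\tau x}d\tau .
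\]
First take $\varphi\ge0$ with $\varphi(0)>0$, and let $\sigma\to0^+$. Monotone convergence for the term containing $G$, followed by the Riemann--Lebesgue lemma, yields
\begin{equation}\label{conv}
x^{1-m}\int_0^\infty G(y)\varphi(x-y)\,dy\longrightarrow R\int_\R\varphi\qquad(x\to\infty).
\end{equation}
Since $G(x)\le e^NG(y)$ for $|x-y|\le1$, we obtain $G(x)=O((1+x)^{m-1})$ on $[0,\infty)$. Thus $b<\infty$, and dominated convergence now gives \eqref{conv} without any sign condition on $\varphi$.

Choose $x_n\to\infty$ such that $x_n^{1-m}G(x_n)$ tends to $a$, or to $b$. By Lemma \ref{kneser} and the Arzel\`a--Ascoli theorem, a subsequence of $x_n^{1-m}G(x_n+\cdot)$ converges locally uniformly. Its limit $g$ takes values in $[a,b]$ and inherits both differential inequalities. For $y\ge-x_n$, we have $x_n^{1-m}G(x_n+y)\le C(1+|y|)^{m-1}$. Therefore \eqref{conv} implies $(g-R)*\varphi=0$. Given $f$, choose an even $\varphi$ with $\hat\varphi=1$ on $\operatorname{supp}\hat f$. Then $f=f*\varphi$, and \eqref{gap} follows.

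Finally, if $a=0$, then $|g_0'|\le Ng_0$ forces $g_0\equiv0$. This contradicts \eqref{gap}, since $R>0$.
\end{proof}

\subsection{A comparison theorem for periodic functions}
We need the following form of the Sturm--Hurwitz theorem.

\begin{lemma}\label{sturm}
Let $f$ be a continuous real function on a circle, orthogonal to all trigonometric polynomials of degree less than $n$. If $\{f>0\}$ has at most $n-1$ components, then $f=0$.
\end{lemma}

\begin{proof}
Since $f$ has mean zero, each component is an arc with distinct endpoints. For each such arc, take a trigonometric polynomial of degree one that is negative on the arc and positive outside its closure. Let $q$ be their product, or $1$ if there are no arcs. Then $fq\le0$ and $\int fq=0$, so $f=0$.
\end{proof}

\begin{prop}\label{per}
Let $0<D<N$, $T>0$ and $n\ge2$. Let $g$ be a continuous $nT$-periodic function with $Lg\ge0$, minimum $a>0$, maximum $b$ and mean $R$. If its Fourier coefficients of orders $1,\dots,n-1$ vanish, then
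\begin{equation}\label{perin}
E_-(a,b)\le T(R-a),\qquad E_+(a,b)\le T(b-R).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $a<R<b$. The functions $R+\lambda(g-R)$, $0<\lambda\le1$, satisfy the hypotheses. For these functions, the right-hand sides of \eqref{perin} are positive multiples of $\lambda$. The left-hand sides are $o(\lambda)$ as $\lambda\to0$, because $\ell\to0$.

Suppose that \eqref{perin} fails for $\lambda=1$. Then, for some $\lambda<1$, both inequalities hold and at least one is an equality. Rename the corresponding function $g$ and its extrema $a,b$. We now have
\begin{equation}\label{strict}
Lg\ge(1-\lambda)D(N-D)R>0 .
\end{equation}
Adding the two inequalities shows that $\ell\le T$.

\emph{Case 1: $E_+=T(b-R)$.} Translate $g$ so that $g(0)=a$. Let $U$ be the $T$-periodic function equal to $ac$ on $I$ and to $b$ on the rest of a period. Its mean is $R$. Hence $f:=g-U$ is orthogonal to the trigonometric polynomials of degree less than $n$ on $\R/nT\Z$.

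Outside the interiors of the $n$ intervals $I+kT$, we have $f\le0$. Inside each of them, $Lf\ge0$, so each contains at most one component of $\{f>0\}$. Moreover, $f(0)=0$ and $f(x)\ge a-ac(x)\ge-Cx^2$ on $I$. The concave function associated with $f$ by \eqref{conc} therefore has value zero and derivative zero at the interior point $1$. Thus $f\le0$ on $I$, and Lemma \ref{sturm} gives $g=U$.

\emph{Case 2: $E_-=T(R-a)$.} Translate $g$ so that $g(0)=b$. Put $I':=[-x_+,-x_-]$. Let $U$ be the $T$-periodic function equal to $ac(x+x_+)$ on $[-x_+,0]$, to $ac(x+x_-)$ on $[0,-x_-]$, and to $a$ on the rest of a period. Its mean is again $R$.

The function $f:=g-U$ is nonnegative outside the interiors of the intervals $I'+kT$. The point $kT$ divides $I'+kT$ into two parts, and $Lf\ge0$ inside each. In each part, $\{f\ge0\}$ is therefore an interval containing the outer endpoint. It follows that $\{f<0\}\cap(I'+kT)$ is empty if $f(kT)\ge0$, and is an interval otherwise. Since $f(0)=0$, Lemma \ref{sturm} applies to $-f$ and gives $g=U$.

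In both cases, $LU$ vanishes on an open interval. This contradicts \eqref{strict}.
\end{proof}

\subsection{Proof of the main result and consequences}

\begin{proof}[Proof of Theorem \ref{main}]
$(a)$ Taking $f\ge0$ in \eqref{gap} gives $a\le R\le b$. If $p=\infty$, the functions $f$ in \eqref{gap} are dense in $L^1$, so $g_0=g_1=R$. If $D\in\{0,N\}$, then $g_0$ and $g_1$ are monotone. Translating $f$ to $\pm\infty$ shows that their limits at both ends equal $R$, so again $g_0=g_1=R$.

$(b)$ Let $\varphi(x):=(\sin\pi x/\pi x)^2$. Then $\sum_k\varphi(x-k)=1$, $\varphi(0)=1$, and $\operatorname{supp}\hat\varphi=[-2\pi,2\pi]$. Let $g_k$ be $g_0$ for even $k$ and $g_1$ for odd $k$. For large $P$, define
\[
g^P(x):=\sum_{k\in\Z}\varphi(x/P-k)\,g_k(x-kP).
\]
This function is $2P$-periodic and takes values in $[a,b]$, with $g^P(0)=a$ and $g^P(P)=b$.

The functions $g_k,g_k'$ are bounded, and $\varphi',\varphi''$ are $O((1+x^2)^{-1})$. The product rule thus gives $Lg^P\ge-C/P$. Consequently, $L(g^P+\e_P)\ge0$ for a positive constant $\e_P=O(1/P)$.

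The $j$-th Fourier coefficient of $g^P-R$ is a linear combination of the integrals
\[
\int_\R(g_k(x)-R)\varphi(x/P)e^{-\pi ijx/P}dx,\qquad k=0,1 .
\]
By \eqref{gap}, they vanish when $(|j|+2)\pi/P<p$. We can therefore apply Proposition \ref{per} to $g^P+\e_P$, with $n=\lfloor pP/\pi\rfloor-2$ and $T=2P/n$. Letting $P\to\infty$ gives \eqref{new}.

$(c)$ Put $T:=2\pi/p$. By \eqref{new}, $(b-a)\ell\le(b-a)T$, so $\ell\le T$. This means that $b/a\le c(x_0)$, where $x_0$ is determined by $c(x_0)=c(x_0+T)$. Solving this equation, we find
\[
e^{Nx_0}=\frac{(N-D)(1-e^{-DT})}{D(e^{(N-D)T}-1)},
\]
and hence
\[
c(x_0)=\frac{e^{(N-D)T}-e^{-DT}}N\Big(\frac D{1-e^{-DT}}\Big)^{D/N}\Big(\frac{N-D}{e^{(N-D)T}-1}\Big)^{1-D/N}=Q(p).\qedhere
\]
\end{proof}

The last step also shows that $Q$ is decreasing and that $Q(p)\to\infty$ as $p\to0$. The expansion \eqref{Qas} follows from $\log S(v)=v^2/6+O(v^4)$.

\begin{cor}\label{dich}
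Suppose that $\tz$ is meromorphic near $D$. Then $A$ is Minkowski nondegenerate if and only if $D$ is a simple pole. In that case, either $A$ is Minkowski measurable or both inequalities in \eqref{old} are strict.
\end{cor}

\begin{proof}
Use Theorem \ref{main} and the fact that $E_\pm(a,b)>0$ for $a<b$.
\end{proof}

The strict inequalities of \cite[Remark 3.5]{LRZ1} and \cite{LRZ2} thus require no periodicity.

\begin{example}[Generalized Cantor sets]
Let $A\subset[0,1]$ be the Cantor set generated by $k\ge2$ equally spaced intervals of length $\alpha<1/k$, and put $T:=\log(1/\alpha)$. By \cite[Proposition 4.2]{LRZ1}, $m=1$, $p=2\pi/T$, and $G$ is $T$-periodic for large $x$. Its mean is then $R$. Between two consecutive half-lengths of the deleted intervals, $|A_t|$ is an affine function of $t$ with positive coefficients. Over the corresponding period, $G$ is therefore a translate of $ac$, with equal values at the two ends. Thus $\ell=T$, and equality holds in \eqref{Q} and on both sides of \eqref{new}.
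\end{example}

\section{Compact sets with prescribed Minkowski contents}\label{s4}

The purpose of this section is to prove a converse to Theorem \ref{main}, stated in Theorem \ref{opt}. We fix $D\in(0,N)$ and use either the Euclidean norm $|\cdot|$ or the maximum norm $|\cdot|_\infty$.

\subsection{Sets associated with measures on boxes}
For $h\in(0,\infty)^N$, write $[-h,h]:=\prod_j[-h_j,h_j]$.

\begin{defn}
A \emph{box measure} is a positive Borel measure $\Pi$ on $(0,\infty)^N$ such that $\Pi\{|h|_\infty>r\}\le Cr^{-D}$ for all $r>0$. Its \emph{profile} is
\[
g_\Pi(x):=t^{D-N}\int|B_t\cap[-h,h]|\,d\Pi(h)=t^{D-N}\int_{B_t}W(\xi)\,d\xi,\qquad t=e^{-x},
\]
where $W(\xi):=\Pi\{h:\xi\in[-h,h]\}$.
\end{defn}

The profile is bounded on $\R$, since $|B_t\cap[-h,h]|\le2^N\min(t,|h|_\infty)^N$.

\begin{prop}\label{real}
For every box measure $\Pi$, there are a countable compact set $A\subset\R^N$ and $\eta>0$ such that
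\[
|A_t|=t^{N-D}\big(g_\Pi(\log t^{-1})+O(t^\eta)\big)\qquad(t\to0^+).
\]
\end{prop}

\begin{proof}
Call a quantity negligible if it is $O(t^{N-D+\eta})$ for some $\eta>0$. Boxes with $|h|_\infty>1$ contribute $O(t^N)$ to the integral and may be discarded. Put $\theta:=1-D/N$, and choose $\gamma>0$ so small that
\begin{equation}\label{gam}
(1+1/N)(\theta-N\gamma)>\theta,\qquad(1+1/N)(D-D/N+N\gamma)<D .
\end{equation}

For $r=1,\frac12,\frac14,\dots$, consider the shell $r/2<|h|_\infty\le r$. Round each coordinate of $h$ up to a multiple of $r^{1+\gamma}$. The rounded vector $h'$ takes $O(r^{-N\gamma})$ values. For each value, let $\nu=O(r^{-D})$ be the $\Pi$-measure of its preimage in the shell, and let $M:=\lfloor\nu^{1/N}\rfloor$. Form a block of $M^N$ translates of $[-h',h']$, with $M$ in each direction. Its diameter is $O(r^\theta)$.

Place all the blocks side by side, in order of decreasing $r$, each with an edge on the first coordinate axis. Their total length is finite, since $\theta>N\gamma$. Let $A$ consist of the centers of all the boxes, together with the endpoint of this row on the axis. It is compact.

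Fix a small $t$ and put $r_0:=t^{1+1/N}$. The endpoint and all blocks with $r<r_0$ lie in a ball of radius $O(r_0^{\theta-N\gamma})$. Their $t$-neighborhood has negligible volume, by \eqref{gam}. These shells contribute $O(r_0^{N-D})$ to the integral, which is also negligible.

Now consider a block with $r\ge r_0$. Among the centers of this block, a point of one of its boxes is nearest to the center of that box. The $t$-neighborhood of these centers therefore meets the block in a set of volume $M^N|B_t\cap[-h',h']|$. For a point outside the block, a nearest center can be chosen in the outer layer of boxes. Hence the part of the neighborhood outside the block has volume $O(M^{N-1}t^N)$. Also, $\nu-M^N=O((M+1)^{N-1})$. As the blocks have disjoint interiors, we obtain, up to negligible terms,
\[
|A_t|=\sum_{r\ge r_0}\sum_{h'}\nu\,|B_t\cap[-h',h']|+O\big(t^Nr_0^{-(D-D/N+N\gamma)}\big).
\]
The last term is negligible by \eqref{gam}.

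Finally, rounding changes $|B_t\cap[-h,h]|$ by $O(\min(t^N,r^{N+\gamma}))$. The total rounding error is thus at most
\[
C\sum_rr^{-D}\min(t^N,r^{N+\gamma})=O\big(t^{N-DN/(N+\gamma)}\big),
\]
which is negligible.
\end{proof}

\begin{remark}\label{poles}
Suppose that $g_\Pi$ is positive and $T$-periodic. Then $\dim_BA=D$ and, as in \cite{LRZ2},
\[
F(z)-\frac1{1-e^{-Tz}}\int_0^Tg_\Pi(x)e^{-zx}dx
\]
is holomorphic for $\re z>-\eta$. Hence $m=1$, and $a,R,b$ are the minimum, mean and maximum of $g_\Pi$. The gap $p(A)$ is the least positive frequency occurring in its Fourier series.
\end{remark}

For the Euclidean norm, radial measures give a supply of profiles. Suppose that $w\in C^N(0,\infty)$, $(-1)^Nw^{(N)}\ge0$, and $w^{(j)}(u)=O(u^{-D/2-j})$ for $0\le j\le N$. Then
\begin{equation}\label{radial}
d\Pi(h):=(-2)^Nw^{(N)}(|h|^2)\,h_1\cdots h_N\,dh
\end{equation}
is a box measure. Integrating one coordinate at a time gives $W(\xi)=w(|\xi|^2)$.

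\begin{lemma}\label{slow}
There is $\e_0=\e_0(N,D)>0$ such that every bounded smooth $g>0$ with $|g^{(j)}|\le\e_0g$ for $1\le j\le N+1$ is a Euclidean profile.
\end{lemma}

\begin{proof}
With $u=e^{-2x}$, put $w(u):=u^{-D/2}((N-D)g(x)-g'(x))/(N\omega_N)$. For small $\e_0$, we have $(-1)^jw^{(j)}(u)\asymp u^{-D/2-j}g(x)$ for $0\le j\le N$. Thus \eqref{radial} applies, and $\int_{B_t}w(|\xi|^2)\,d\xi=t^{N-D}g(\log t^{-1})$.
\end{proof}

\begin{example}[Proof of Theorem \ref{dim}$(c)$]\label{slit}
Let $f\ge0$ be smooth, zero for $x\le0$, and equal to $x\sin^2(\log\log x)$ for $x\ge3$. Its derivatives of positive order are bounded. For small $\e>0$, Lemma \ref{slow} and Proposition \ref{real} give a compact set with
\[
t^{D-N}|A_t|=e^{-\e f(x)}+O(e^{-\eta x}).
\]
Clearly, $\underline{\dim}_BA<\overline{\dim}_BA=D$.

The formula for $f$ is holomorphic in the half-plane $\re x\ge3$. There $\log\log x=\log\log|x|+o(1)$ as $|x|\to\infty$, so $|e^{-\e f(x)}|\le e^{o(|x|)}$. We may therefore rotate the ray of integration in $\int_3^\infty e^{-\e f(x)-zx}dx$ through any angle in $[-\pi/2,\pi/2]$. This continues the integral to $\mathbb C\setminus(-\infty,0]$. The remaining part of $F$ is holomorphic for $\re z>-\eta$.
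\end{example}

\subsection{The converse of the main result}
Let $Q_E(p)$ be the supremum of $\M^{*D}(A)/\M_*^D(A)$ over all bounded sets $A$ in Euclidean $\R^N$ with upper box dimension $D$, a simple pole at $D$, and $p(A)\ge p$.

\begin{theorem}\label{opt}
Let $0<D<N$.

$(a)$ Suppose that $N=1$, or that $\R^N$ carries the maximum norm. Let $0<a<b<\infty$ and $0<p<\infty$. There is a compact set of dimension $D$ with Minkowski contents $a$ and $b$, a simple pole at $D$ of residue $R$, and gap $p$, if and only if \eqref{new} holds.

$(b)$ In Euclidean $\R^N$, the triples $(\M_*^D,\res(\tz,D),\M^{*D})$ of compact sets of dimension $D$ with a simple pole at $D$ are exactly those with $0<a=R=b<\infty$ or $0<a<R<b<\infty$.

$(c)$ For all $p>0$, we have $2^{-N}\omega_NQ(p)\le Q_E(p)\le Q(p)$. In particular, $\log Q_E(p)\sim\log Q(p)$ as $p\to0$.
\end{theorem}

\begin{proof}
The necessary conditions and the upper bound come from Theorem \ref{main} and Corollary \ref{dich}.

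$(a)$ Assume \eqref{new}, so that $\ell\le T:=2\pi/p$. Define a $T$-periodic function $g$ in four consecutive pieces. It descends from $b$ to $a$ along $ac|_{[x_-,0]}$, stays at $a$ for a length $\lambda(T-\ell)$, ascends along $ac|_{[0,x_+]}$, and stays at $b$ for a length $(1-\lambda)(T-\ell)$. All jumps of $g'$ are downward, so $Lg\ge0$. As $\lambda$ runs through $[0,1]$, the mean of $g$ runs from $b-E_+/T$ to $a+E_-/T$. Choose $\lambda$ so that the mean is $R$. The set $\{g>R\}$ is a single arc of $\R/T\Z$, so the first Fourier coefficient of $g$ is nonzero, by Lemma \ref{sturm}.

The function $\Phi$ associated with $g$ by \eqref{conc} is positive and concave, with $\Phi(0^+)=0$ and $0\le\Phi'(u)\le\Phi(u)/u\le bu^{-D/N}$. Define a box measure $\Pi$, carried by cubes, by
\[
\Pi\{|h|_\infty>r\}=2^{-N}\Phi'(r^N),
\]
using the right derivative. For a cube and the maximum norm, $|B_t\cap[-h,h]|=2^N\min(t,|h|_\infty)^N$. The integral of this against $\Pi$ is $\Phi(t^N)$. Thus $g_\Pi=g$, and Proposition \ref{real} and Remark \ref{poles} give the required set.

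$(b)$ Take a smooth $1$-periodic function $f$ with minimum $a$, mean $R$ and maximum $b$. For large $T$, Lemma \ref{slow} applies to $f(x/T)$. We conclude as in $(a)$.

$(c)$ Take the measure $\Pi$ of part $(a)$ with $\ell=T$, so that $b/a=Q(p)$. Since $\Pi(e^{-T}E)=e^{DT}\Pi(E)$, its Euclidean profile $g_E$ is $T$-periodic. For a cube and the Euclidean norm,
\[
\omega_N\min(t,|h|_\infty)^N\le|B_t\cap[-h,h]|\le2^N\min(t,|h|_\infty)^N .
\]
Hence $2^{-N}\omega_Ng\le g_E\le g$, and $\max g_E/\min g_E\ge2^{-N}\omega_NQ(p)$. Apply Proposition \ref{real} and Remark \ref{poles} once more.
\end{proof}

\section{The optimal constant in the Euclidean plane}\label{s5}

The exact construction in Theorem \ref{opt}$(a)$ uses the fact that cubes tile space. In this section, we show that the constant in \eqref{Qas} is nevertheless optimal for Euclidean disks.

\begin{theorem}\label{plane}
If $N=2$ and $0<D<2$, then
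\[
Q_E(p)-1\sim\frac{\pi^2D(2-D)}{2p^2}\qquad(p\to\infty).
\]
If $N\ge3$ and $N-2<D<N$, then $Q_E(p)-1\asymp p^{-2}$ as $p\to\infty$.
\end{theorem}

\subsection{Two families of planar profiles}
Let $N=2$. For a box measure $\Pi$, let $w(u)$ be the mean of $W$ on the circle $|\xi|^2=u$. Since $\int_{B_t}W=\pi\int_0^{t^2}w$, formula \eqref{conc} shows that $\mu=Lg_\Pi$ satisfies
\begin{equation}\label{mu}
\mu(x)=-4\pi u^{1+D/2}w'(u),\qquad u=e^{-2x}.
\end{equation}
Let $\mathcal C$ be the convex cone of all $Lg_\Pi$. For any bounded continuous $\mu$, let $w_\mu$ be the solution of \eqref{mu} that vanishes at infinity. Then $w_\mu(u)=O(u^{-D/2})$.

\begin{lemma}\label{crit}
Let $\mu$ be periodic and of class $C^1$, let $0<\lambda\le2-D$, and put
\[
J\mu(x):=\int_x^\infty e^{-\lambda(y-x)}\max(-\mu'(y),0)\,dy .
\]
If $(1+\lambda)J\mu\le\mu$, then $\mu\in\mathcal C$.
\end{lemma}

\begin{proof}
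Put $\mu_2:=J\mu$ and $\mu_1:=\mu-\mu_2$. Then
\[
\mu_1\ge\lambda\mu_2\ge0,\qquad\mu_1'\ge-\lambda\mu_2\ge-\mu_1,\qquad\mu_2'\le(2-D)\mu_2 .
\]
Thus $e^{(2+D)x}\mu_1$ is nondecreasing, which means that $w_{\mu_1}$ is convex. By \eqref{radial}, $\mu_1\in\mathcal C$.

Likewise, $\Lambda(u):=-u^2w_{\mu_2}'(u)=e^{-(2-D)x}\mu_2(x)/(4\pi)$ is nondecreasing in $u$, with $\Lambda(0^+)=0$. Therefore
\begin{equation}\label{mix}
w_{\mu_2}(u)=\int_0^\infty\min(1,s/u)\,\frac{d\Lambda(s)}s .
\end{equation}

We next find a probability measure on squares whose circular mean is $\min(1,1/u)$. Let $\vartheta$ be uniformly distributed on $(0,\pi/4)$. The variable $Y_0:=-2\log\cos\vartheta$ has density $k(y)=\frac2\pi(e^y-1)^{-1/2}$ on $(0,\log2)$, and zero beyond. Differentiation shows that $k_1(y):=e^yk(y)$ is nonincreasing. Writing $\mathcal L$ for the Laplace transform, we see that
\[
s\,\mathcal Lk_1(s)=\int_0^\infty(1-e^{-sy})\,d(-k_1)(y)
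\]
is positive for $s>0$ and has a completely monotone derivative. Its reciprocal is therefore completely monotone, and so equals $\mathcal L\nu$ for a positive measure $\nu$ on $[0,\infty)$; see \cite[Section XIII.4]{F}. It follows that $\mathcal L\nu(s+1)\,\mathcal Lk(s)=1/(s+1)$.

Hence $e^{-y}d\nu(y)$ is the law of a random variable $Y$. If $Y$ is independent of $\vartheta$, then $Y+Y_0$ is exponentially distributed with mean one. The square of half-side $e^{Y/2}$ contains the point with polar coordinates $(\sqrt u,\vartheta)$ exactly when $\log u\le Y+Y_0$. This has probability $\min(1,1/u)$, as required.

Dilate this measure by $\sqrt s$ and integrate as in \eqref{mix}. The resulting measure $\Pi$ on squares has circular mean $w_{\mu_2}$. It is a box measure, because $\Pi\{|h|_\infty>r\}\le w_{\mu_2}(r^2)$. Thus $\mu_2\in\mathcal C$.
\end{proof}

For $P$-periodic functions, put $\|f\|_P:=\int_0^P(|f|+|f'|)\,dx$. For a Schwartz function $\phi$, put
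\[
\phi_\e(x):=\sum_{k\in\Z}\phi\Big(\frac{x-kP}\e\Big).
\]
Then $\|\phi_\e\|_P\le\int_\R(|\phi|+|\phi'|)$ for $\e\le1$. The next lemma produces narrow peaks by means of thin rectangles.

\begin{lemma}\label{thin}
Fix $P>0$ and a nonnegative $\phi\in C_c^\infty(\R)$. There are $P$-periodic $C^1$ functions $\mu^\e\in\mathcal C$ such that $\|\mu^\e-\phi_\e\|_P\to0$ as $\e\to0^+$.
\end{lemma}

\begin{proof}
Let $w_*:=w_{\phi(\cdot/\e)}$. It is nonincreasing, its derivative is supported in $|u-1|\le C\e$, and $w_*^{(j)}=O(\e^{1-j})$ for $0\le j\le3$. Fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, zero on $[1,\infty)$, with $\int_0^1\chi(v)v^{-1/2}dv=\pi$. Put $\varrho:=\e^{3/2}$. The function
\[
W(\xi):=w_*(\xi_1^2)\,\varrho^{-1/2}\chi(\xi_2^2/\varrho)
\]
comes from a finite product measure $\Pi$ with bounded support. Its circular mean is
\[
w(u)=\int_0^u\frac{w_*(u-v)}{\sqrt{u-v}}\cdot\frac{\chi(v/\varrho)}{\pi\sqrt{\varrho v}}\,dv .
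\]
This is the convolution of $u^{-1/2}w_*$ with a probability density on $[0,\varrho]$.

On $[1/8,\infty)$, the first and second derivatives of $(u^{-1/2}-1)w_*$ have $L^1$ norm $O(\e)$, because $u^{-1/2}-1=O(\e)$ on the support of $w_*'$. The second and third derivatives of $u^{-1/2}w_*$ have $L^1$ norm $O(1/\e)$ there. Consequently,
\[
\int_{1/4}^\infty|w^{(j)}-w_*^{(j)}|\,du=O(\e+\varrho/\e),\qquad j=1,2 .
\]
Both $w$ and $w_*$ vanish for $u\ge2$. For $u\le1/4$, the function $w_*$ is constant, and
\[
w(u)=w_*(0)\varrho^{-1/2}\Psi(u/\varrho),\qquad\Psi(s):=\frac1\pi\int_0^1\frac{\chi(sv)\,dv}{\sqrt{v(1-v)}} .
\]
The function $\Psi$ is smooth on $[0,\infty)$ and equals $\pi^{-1}\int_0^1\chi(v)(v(s-v))^{-1/2}dv$ for $s\ge2$. So $s^j\Psi^{(j)}(s)$ is bounded, and $u^jw^{(j)}(u)=O(\e^{1/4})$ for $u\le1/4$ and $j=1,2$.

By \eqref{mu}, the function $f:=Lg_\Pi-\phi(\cdot/\e)$ thus satisfies $|f|+|f'|\le C\e^{1/4}e^{-Dx}$ for $x\ge\log2$. Altogether, $\int_\R(|f|+|f'|)=O(\e^{1/4})$.

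Finally, sum the dilates of $\Pi$ by $e^{-kP}$, with weights $e^{DkP}$, over $k\in\Z$. The sum is a box measure, since $\Pi$ is finite and has bounded support. The corresponding element of $\mathcal C$ is $\mu^\e=\phi_\e+\sum_kf(\cdot-kP)$.
\end{proof}

\subsection{Proof of Theorem \ref{plane}}
The upper bounds follow from Theorem \ref{opt}$(c)$ and \eqref{Qas}. For the lower bounds, first let $N=2$, and fix $0<\sigma<\pi^2/2$.

\medskip
\emph{Step 1: choice of the profile.} The $2\pi$-periodic function equal to $(x-\pi)^2/2-\pi^2/6$ on $[0,2\pi]$ has mean zero, oscillation $\pi^2/2$, and distributional second derivative at most $1$. Let $\beta$ be one of its Fej\'er means, with oscillation greater than $\sigma$. Take a Schwartz function $\varphi$ with $0\le\varphi\le\varphi(0)=1$ and $\operatorname{supp}\hat\varphi\subset[-1,1]$. Put
\[
\psi(x):=\theta\,\beta((1+\delta)x)\,\varphi(\delta x),
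\]
choosing first $\theta<1$ close to $1$, and then $\delta>0$ small. Then $\hat\psi=0$ on $(-1,1)$, $\sup\psi-\inf\psi>\sigma$, and $\psi''\le1-\eta$ for some $\eta\in(0,1)$.

Put $\lambda:=\min(2-D,\eta/4)$, and fix $P\ge1$ with $\sum_{j\ge1}e^{-\lambda jP/4}\le\eta/4$. For $\e:=1/p$, define
\[
g:=1+D(2-D)\e^2\psi_\e .
\]
This $P$-periodic function has mean $1$ and no frequency in $(0,p)$. For small $\e$, it is positive, and
\begin{equation}\label{ratio}
\max g/\min g\ge1+\sigma D(2-D)p^{-2}.
\end{equation}

\medskip
\emph{Step 2: decomposition of $Lg$.} Let $\chi$ be a smooth even function equal to $1$ on $[0,K]$ and to $0$ on $[K+1,\infty)$, with $-2\le\chi'\le0$ in between. Put $\phi:=\chi\cdot(1-\eta-\psi'')\ge0$. Then
\[
1-\psi''=\phi+\big(1-(1-\eta)\chi\big)-(1-\chi)\psi'' .
\]
The last term and its derivative tend to zero in $L^1(\R)$ as $K\to\infty$. Also, $Lg/(D(2-D))$ differs from $1-(\psi'')_\e$ by a function of norm $O(\e)$. Lemma \ref{thin} therefore gives
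\[
\frac{Lg}{D(2-D)}=\mu^\e+\mu_0+f,\qquad\mu^\e\in\mathcal C,\quad\mu_0:=1-(1-\eta)\chi_\e .
\]
Here $f$ is $P$-periodic and $C^1$. We can make $\|f\|_P$ as small as we wish for all sufficiently small $\e$, by first fixing a large $K$.

\medskip
\emph{Step 3: realization.} Assume that $(K+1)\e<P/4$. Then $\eta\le\mu_0\le1$, and $\mu_0$ decreases only on the intervals $[kP-P/4,kP]$, each time from $1$ to $\eta$. If $|x-kP|\le P/2$, the $k$-th descent contributes at most $\mu_0(x)-\eta$ to $J\mu_0(x)$. The earlier descents contribute nothing. The later ones contribute at most $\eta/4$, by the choice of $P$. Thus
\[
(1+\lambda)J\mu_0\le(1+\lambda)(\mu_0-3\eta/4)\le\mu_0-\eta/2 .
\]
Adding $f$ changes $\mu_0$ by at most $\|f\|_P$, and $J\mu_0$ by at most $\|f\|_P/(1-e^{-\lambda P})$. Lemma \ref{crit} therefore gives $\mu_0+f\in\mathcal C$ when $\|f\|_P$ is small.

Hence, for all large $p$, we have $Lg=Lg_\Pi$ for some box measure $\Pi$. The kernel of $L$ is spanned by $e^{-Dx}$ and $e^{(2-D)x}$, so it contains no nonzero bounded function. Thus $g=g_\Pi$. By Proposition \ref{real}, Remark \ref{poles} and \eqref{ratio}, $Q_E(p)\ge1+\sigma D(2-D)p^{-2}$. Letting $\sigma\to\pi^2/2$ proves the planar statement.

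\medskip
\emph{Step 4: higher dimensions.} For a bounded set $A\subset\R^n$, we have
\[
|A_t|\le|(A\times[0,1])_t|\le(1+2t)|A_t|,
\]
where the middle volume is taken in $\R^{n+1}$. Take the planar sets just constructed, with dimension $D-N+2$, and multiply them by $[0,1]^{N-2}$. The products have dimension $D$ and the same periodic profiles, with power-saving errors. This gives the lower bound of order $p^{-2}$. \qed

\subsection{Remaining questions}
For the Euclidean norm with $N\ge2$, we have not determined the exact set of triples $(a,R,b)$ compatible with a fixed gap $p$. For $N\ge3$, the leading behavior of $Q_E(p)-1$ as $p\to\infty$ also remains open. When $D\le N-2$, we do not know whether its order is $p^{-2}$.

\end{document}
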